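\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,capt-of}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Tempered Langevin diffusions with tame targets]{Tempered Langevin diffusions with tame targets: isoperimetry, explosions and ergodicity}
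\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a density on $\R^d$ tame if it is comparable to a function definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. Every density given by a finite formula in polynomials, real powers, exponentials and logarithms is tame. We prove that the isoperimetric profile of a tame measure at small volumes is determined, up to constants, by the tail of the norm. The tails may be heavy or light, and no convexity, curvature, symmetry or drift condition is assumed. This yields matching upper and lower bounds on the subgeometric convergence rate of the Langevin diffusion and of its radial temperings, together with one-dimensional tests for explosion and for exponential and uniform ergodicity. In particular, a single diffusion coefficient, of order $|x|\log|x|$, gives a non-explosive and uniformly ergodic diffusion for every smooth positive tame target with a finite moment of some positive order.
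\end{abstract}

\maketitle

\section{Introduction}

Convergence rates of Langevin diffusions are usually derived from a drift condition, which is in turn verified by assuming that $\nabla\log\pi$ pulls towards the origin with a prescribed strength \cite{Ver,FR,DFG,BM}. Mijatovi\'c and Xie \cite{MX} consider densities with
\begin{equation}\label{AP}
|x|^{d+r}\pi(x)\to c_\pi>0\quad\text{and}\quad \jb{x,\nabla\log\pi(x)}\to-(d+r)\quad\text{as }|x|\to\infty .
\end{equation}
For these targets they describe how the tempered diffusion passes from polynomial to exponential to uniform convergence, and finally explodes, and they relate the rates to the tails of the norm. Multivariate targets seldom satisfy \eqref{AP}. Their mass typically escapes along ridges and funnels, and the radial drift may point outwards on an unbounded set. We show that the tail of the norm still determines the rate, provided only that the density does not oscillate, in the following sense.

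A set or function is \emph{definable} if it is first-order definable, with real parameters, in the real field expanded by $\exp$ and by the restrictions of analytic functions to compact cubes. This structure, $\R_{\mathrm{an},\exp}$, is o-minimal \cite{DMM}. Definable functions include polynomials, $\exp$, $\log$, $\arctan$ and real powers. They are closed under arithmetic operations, composition, maxima, differentiation and inversion. The function $\sin$ on the whole line is not definable. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. A non-negative Borel function is \emph{tame} if it is $\asymp$ to a definable one.

Let $\Pi$ be a probability measure on $\R^d$ with density $\pi$. Whenever a diffusion is discussed, we assume that
\begin{equation}\label{AT}\tag{AT}
\pi,\sigma:\R^d\to(0,\infty)\text{ are tame and of class }C^2 .
\end{equation}
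The \emph{tempered Langevin diffusion} $X$ solves
\begin{equation}\label{TLD}\tag{TLD}
\mathrm{d}X_t=\big(\nabla\sigma^2+\sigma^2\nabla\log\pi\big)(X_t)\dd t+\sqrt2\,\sigma(X_t)\dd B_t
\end{equation}
up to its explosion time $\zeta$, and has generator $\pi^{-1}\diver(\pi\sigma^2\nabla\,\cdot\,)$. The classical Langevin diffusion has $\sigma=1$, and the process in \cite{FR,MX} has $\sigma=\pi^{-\ell}$. Put $\jb{x}=(1+|x|^2)^{1/2}$. The first limit in \eqref{AP} alone gives $\pi\asymp\jb{x}^{-d-r}$ and $\pi^{-\ell}\asymp\jb{x}^{\ell(d+r)}$, so \eqref{AT} includes the setting of \cite{MX}.

\subsection{Overview of the main results}

Let $\B_\rho$ be the open ball of radius $\rho$ about the origin. The tail and the density of the norm under $\Pi$ are
\[
T(\rho)=\Pi(|x|>\rho)\quad\text{and}\quad m(\rho)=\int_{\partial\B_\rho}\pi .
\]
The tempering is \emph{radial} if $\sigma(x)\asymp s(|x|)$ for a continuous definable function $s$ that is bounded away from zero. In this case we set
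\begin{equation}\label{eq:scales}
\Phi(\rho)=\int_0^\rho\frac{\mathrm{d}a}{s(a)},\qquad h(\rho)=\frac{s(\rho)m(\rho)}{T(\rho)},\qquad \tau(\rho)=\frac{\Phi(\rho)}{h(\rho)} .
\end{equation}
Thus $\Phi$ is the radius in the natural metric of $X$, and $h$ is its hazard rate under $\Pi$. We also write
\[
\Delta_x(t)=\|\P_x(X_t\in\cdot)-\Pi\|_{\mathrm{TV}}=2\sup_A|\P_x(X_t\in A)-\Pi(A)| .
\]

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Condition} & \textbf{Behaviour of $X$} & \textbf{Case $T=\rho^{-r+o(1)}$, $\sigma\asymp\jb{x}^{1+\alpha}$}\\
\midrule
$h\to0$ & $\Delta_x(t)\approx T(\rho)$ at $t\approx\tau(\rho)$ & $-1\le\alpha<0$: $\ \Delta_x(t)\asymp T(t^{1/(2|\alpha|)})$\\
$\liminf h>0$, $h=o(\Phi)$ & exponential, not uniform & $\alpha=0$\\
$\int^\infty T/(s^2m)<\infty$ & uniform & $0<\alpha<r/2$\\
$\int^\infty 1/(s^2m)<\infty$ & $\zeta<\infty$ a.s. & $\alpha>r/2$\\
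\bottomrule
\end{tabular}
\captionof{table}{Radial tempering of a tame target (Theorems~\ref{thm:explosion} and~\ref{thm:rates}). The first three rows concern non-explosive diffusions, and the condition in the last row is also necessary for explosion. The setting of \cite{MX} corresponds to $\alpha=\ell(d+r)-1$.}
\label{table}
\end{center}

\subsection{Discussion of the results and our main contributions}

The central result is Theorem~\ref{thm:iso}: for tame measures, a tail bound implies the corresponding isoperimetric inequality. This implication fails for general measures, since narrow necks can be inserted far from the origin without changing the tails. It is known under convexity or curvature assumptions. We replace those assumptions by tameness, and cover all tails, from logarithmic to super-Gaussian, in one statement.

The main probabilistic consequence is the first row of Table~\ref{table}, which gives the subgeometric rate, with a matching lower bound, for every tame target. To apply it one estimates the single function $T$; no Lyapunov function has to be found. Under \eqref{AP} it removes the factors $t^{\pm\varepsilon}$ from the polynomial rates in \cite{MX}, as well as the assumption on $\nabla\log\pi$. It also shows that the tail of the norm governs the rate for subexponential targets, as anticipated in \cite[Sec.~1.3]{MX}.

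A second consequence concerns the choice of $\sigma$. Tempering by a power of the density can fail at every temperature once the target is anisotropic (Remark~\ref{rem:fail}). In contrast, one fixed radial coefficient works for all tame targets with a finite moment (Corollary~\ref{cor:universal}).

The results have three limitations. The constants depend on the target and are not explicit. Our sufficient condition for uniform ergodicity and our condition for its failure leave a small gap, containing for instance $h\asymp\Phi$. Finally, for non-radial $\sigma$ we characterise explosion but give only a sufficient condition for fast convergence.

\subsection{Prior work on tails, isoperimetry and tame geometry}

Subgeometric upper bounds under drift conditions are proved in \cite{Ver,FR,DFG}, and lower bounds in \cite{BM,MX}. Weak and weighted Poincar\'e inequalities provide a second route \cite{RW}. For heavy tails they have been established through convexity, Lyapunov functions, or product or spherical structure \cite{BL,CGGR}. That concentration implies isoperimetric or log-Sobolev inequalities under convexity or a curvature lower bound is due to Wang \cite{Wang}, Bobkov \cite{Bob} and, in a general dimension-free form, E.~Milman \cite{Mil}. These theorems are the closest analogues of Theorem~\ref{thm:iso}.

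In optimisation, o-minimality is an established substitute for convexity, through Kurdyka's gradient inequality \cite{Kur}. Our Lemma~\ref{lem:path} is a curve selection argument of the same kind, applied to pieces of a measure instead of points. Poincar\'e and Sobolev inequalities on bounded subanalytic sets, with subanalytic densities, are proved in \cite{VV,Val} using Lipschitz conic structure, and integrals of subanalytic families are described in \cite{CM}. Our parametrisation of measures borrows a device from the proof of the Yomdin--Gromov lemma \cite{Gro}. Its one-dimensional step adapts Rosenlicht's asymptotic integration in Hardy fields of finite rank \cite{Ros}.

The sufficiency of the radial test for recurrence is classical \cite{Ich,Gri99}. The passage from isoperimetry to semigroup estimates follows \cite{RW,Gri94}, and our bound on the tails of $X_t$ uses the exponential weight method \cite{Dav}.

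\subsection{Structure of the rest of the paper}

Section~\ref{sec:main} states the results and explains the idea of the proof. Section~\ref{sec:cores} constructs the decomposition of tame measures on which everything rests. Explosions, isoperimetry and ergodicity are treated in Sections~\ref{sec:explosion}, \ref{sec:iso} and~\ref{sec:erg}. Appendix~\ref{app} contains the one model-theoretic argument and an example.

\section{Main results}\label{sec:main}

\subsection{Main results}

For a probability measure $\mu$ on $\R^d$, define the perimeter of a Borel set $A$ and the isoperimetric profile by
\[
\Per_\mu(A)=\inf\Big\{\liminf_j\int|\nabla f_j|\dd\mu\Big\},\qquad I_\mu(v)=\inf\{\Per_\mu(A):\mu(A)=v\}.
\]
The first infimum is over sequences $f_j\in C^1(\R^d;[0,1])$ converging to $\one_A$ in $L^1(\mu)$.

\begin{theorem}\label{thm:iso}
Let $\Pi$ be a probability measure on $\R^d$ with a tame density $\pi$.
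\begin{enumerate}
\item Let $Q:(0,1)\to(0,\infty)$ be definable, with $Q(v)\to\infty$ as $v\downarrow0$ and $T(Q(v))\le v$ for all small $v$. Then there are $c,v_0>0$ such that
\[
I_\Pi(4v)\ge\frac{c}{|Q'(v)|}\quad\text{for all }v\in(0,v_0).
\]
\item If $\pi$ is continuous and positive, and $\Pi$ has a finite moment of some positive order, then $I_\Pi(T(\rho))\asymp m(\rho)$ for large $\rho$. That is, complements of large balls minimise the perimeter up to a constant factor.
\end{enumerate}
\end{theorem}

For example, $T\lesssim\rho^{-r}$ gives $I_\Pi(v)\gtrsim v^{1+1/r}$, and $T\lesssim e^{-c\rho^\beta}$ gives $I_\Pi(v)\gtrsim v\log^{1-1/\beta}(1/v)$, for small $v$ and any $r,\beta>0$. In the remaining statements we assume \eqref{AT}.

\begin{theorem}\label{thm:explosion}
Let $W(\rho)=\int_{\partial\B_\rho}\sigma^2\pi$. If $\int_1^\infty\mathrm{d}\rho/W(\rho)=\infty$, then $X$ is non-explosive. Otherwise $\zeta<\infty$ $\P_x$-a.s.\ for every $x\in\R^d$.
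\end{theorem}

Let $q(t,x,y)$ be the transition density of $X$ with respect to $\Pi$. Exponential ergodicity means that $\Delta_x(t)\le C_xe^{-ct}$ for some $c>0$ and all $x,t$.

\begin{theorem}\label{thm:rates}
Suppose that the tempering is radial and $X$ is non-explosive. Then either $h(\rho)\to0$ or $\liminf h(\rho)>0$ as $\rho\to\infty$.
\begin{enumerate}
\item If $h\to0$, then for every $x\in\R^d$ there are $c,C>0$ such that, for all large $\rho$,
\[
\Delta_x\big(c\,\tau(\rho)\big)\ge c\,T(\rho)\quad\text{and}\quad \Delta_x\big(C\tau(\rho)\big)\le C\,T(\rho).
\]
In particular, $X$ is not exponentially ergodic.
\item If $\liminf h>0$, then $X$ is exponentially ergodic. If moreover $h/\Phi\to0$, then $\sup_x\Delta_x(t)=2$ for every $t>0$.
\item If $\int_1^\infty T/(s^2m)\dd\rho<\infty$, then there are $c,C,t_0>0$ such that
\begin{equation}\label{eq:uniform}
\sup_{x,y\in\R^d}|q(t,x,y)-1|\le Ce^{-ct}\quad\text{for all }t\ge t_0 .
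\end{equation}
In this part, $\sigma\asymp s(|\cdot|)$ may be weakened to $\sigma\gtrsim s(|\cdot|)$.
\end{enumerate}
\end{theorem}

The bound \eqref{eq:uniform} implies uniform exponential convergence in the $f$-variation norm $\|\mu\|_f=\int f\dd|\mu|$, for every $\Pi$-integrable $f\ge1$. As in \cite{MX}, let $f_p(x)=1+|x|^p$ and let $\mathcal W_p^{p\vee1}$ be the optimal transport cost for $|x-y|^p$.

\begin{corollary}\label{cor:poly}
Suppose that $T(\rho)=\rho^{-r+o(1)}$ with $r\in(0,\infty)$, and $\sigma\asymp\jb{x}^{1+\alpha}$ with $\alpha\ge-1$. Then the last column of Table~\ref{table} holds. At $\alpha=r/2$, the diffusion explodes if $\int_1^\infty\rho^{-1-r}T(\rho)^{-1}\dd\rho<\infty$, and satisfies \eqref{eq:uniform} otherwise. If $\alpha<0$, then for $x\in\R^d$, $p\in(0,r)$ and large $t$,
\[
\|\P_x(X_t\in\cdot)-\Pi\|_{f_p}\asymp\mathcal W_p(\P_x(X_t\in\cdot),\Pi)^{p\vee1}\asymp R^p\,T(R),\quad\text{where }R=t^{1/(2|\alpha|)} .
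\]
\end{corollary}

\begin{corollary}\label{cor:universal}
\begin{enumerate}
\item Let $\sigma(x)=\jb{x}\log(1+\jb{x})$. If $\Pi$ has a finite moment of some positive order, then $X$ is non-explosive and \eqref{eq:uniform} holds.
\item Let $\sigma=\pi^{-\ell}$, where $\pi\lesssim\jb{x}^{-L}$ for some $L>0$ and $\ell>1/L$. If $X$ is non-explosive, then \eqref{eq:uniform} holds.
\end{enumerate}
\end{corollary}

\begin{remark}
Here are two applications of Theorem~\ref{thm:rates}(1).

If $\log(1/T)\asymp\rho^\beta$ with $\beta\in(0,1)$, and $\sigma\asymp\jb{x}^k$ with $0\le k<1-\beta$, then $\tau\asymp\rho^{2-2k-\beta}$. Hence $\log(1/\Delta_x(t))\asymp t^{\beta/(2-2k-\beta)}$.

In Neal's funnel, $x_1\sim N(0,9)$ and, given $x_1$, the other coordinates are independent $N(0,e^{x_1})$. Here $\jb{x,\nabla\log\pi}$ is unbounded above, so radial drift conditions fail. Since $\log(1/T)\sim\frac29\log^2\rho$, the classical Langevin diffusion has $\tau\asymp\rho^2/\log\rho$, and therefore $\log(1/\Delta_x(t))\sim\frac1{18}\log^2t$.
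\end{remark}

\begin{remark}\label{rem:fail}
Let $d\ge5$, write $x=(x_1,x')$ and take $\pi\propto\jb{x}^{-d-1}+\jb{x_1}^{-2}e^{-|x'|^2}$. For every $\ell\ge0$, the diffusion with $\sigma=\pi^{-\ell}$ either explodes or has no spectral gap; see Appendix~\ref{app:example}. Corollary~\ref{cor:universal}(1) does apply to this target.
\end{remark}

\subsection{Geometric intuition}

At tail probability $v$, the natural length scale is $\lambda=v|Q'(v)|$, the distance over which the tail changes by a constant factor. Theorem~\ref{thm:iso} says that a set $A$ of mass about $v$ has perimeter at least of order $v/\lambda$.

We first show that the restriction of $\Pi$ to any ball is controlled by boundedly many \emph{cores}. A core is a Lipschitz image of the uniform measure on a cube, so it has no bottleneck. If $A$ has small perimeter, it must therefore almost fill some of these cores.

Next, every core of mass $O(v)$ can be moved continuously, through a distance $O(\lambda)$ and without losing mass, into a much heavier core. Otherwise o-minimality would provide a definable curve of cores that cannot be so moved, along which $v\to0$. But the mass decays along this curve, and following the curve backwards is exactly a motion of the required kind.

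During the motion, either the core leaves $A$, which costs perimeter, or $A$ also fills the much heavier core. The second alternative can account for only a small fraction of the mass of $A$.

\section{Cores of tame measures}\label{sec:cores}

Throughout, $c$ and $C$ denote positive constants that may change from line to line. We use the following standard facts \cite{vdD}.
\begin{enumerate}
\item[(O1)] A definable function of one variable is eventually $C^2$ and monotone, and so has a limit in $[-\infty,\infty]$. In particular, the limit of the ratio of derivatives in l'H\^opital's rule always exists for definable functions.
\item[(O2)] Definable choice and $C^2$ cell decomposition hold. The connected components of the members of a definable family are path connected and form a definable family.
\item[(O3)] If $\psi:\PP\times(0,1)^d\to\R^n$ is definable and each $\psi(p,\cdot)$ is continuous, then $\PP$ has a finite definable partition such that $\psi$ is jointly continuous over each piece (\cite[Chap.~6, Sec.~2]{vdD}, \cite{Spe}).
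\end{enumerate}

Antiderivatives of definable functions need not be definable. The next lemma, proved in Appendix~\ref{app:anti}, is a sufficient substitute.

\begin{lemma}\label{lem:anti}
Let $E\subset\R^k\times\R$ and $f:E\to(0,\infty)$ be definable. There are a finite partition of $E$ into definable sets $E_i$, definable functions $g_i:\R^{k+1}\to\R$ and a constant $C$ such that, at every $(a,y)\in E_i$, the derivative $\partial_yg_i$ exists and $f/C\le\partial_yg_i\le Cf$.
\end{lemma}

Let $F:\Omega\to\R^n$ be a $C^1$ map on an open set. A pair $(f,\gamma)$ of non-negative functions on $\Omega$ is \emph{$F$-admissible} if $f$ is $C^1$, $\gamma$ is Borel, and $|Df(x)\xi|\le\gamma(x)|DF(x)\xi|$ for all $x$ and $\xi$.

\begin{proposition}\label{prop:cores}
Consider a definable family, indexed by $a\in\Lambda$, of open sets $\Omega_a\subset\R^d$, integrable functions $w_a:\Omega_a\to[0,\infty)$ and uniformly bounded $C^1$ maps $F_a:\Omega_a\to\R^n$. Then there exist a constant $C$ and
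\begin{itemize}
\item a definable map $\PP\to\Lambda$ whose fibres $\PP_a$ have at most $C$ elements;
\item a definable function $\kappa:\PP\to(0,\infty)$;
\item a definable family of $C^1$ maps $\psi_p:(0,1)^d\to\Omega_a$, for $p\in\PP_a$,
\end{itemize}
with the following properties. Let $\nu_p$ be the image of Lebesgue measure under $\psi_p$. For all $a\in\Lambda$:
\begin{enumerate}
\item[(a)] $\|D(F_a\circ\psi_p)\|\le C$ for every $p\in\PP_a$;
\item[(b)] $\kappa(p)\,\nu_p\le Cw_a\dd x$ for every $p\in\PP_a$;
\item[(c)] for every $F_a$-admissible pair $(f,\gamma)$,
\[
\int fw_a\dd x\le C\int\gamma w_a\dd x+C\sum_{p\in\PP_a}\kappa(p)\,\nu_p(f).
\]
\end{enumerate}
\end{proposition}

We call $p$ a \emph{core} and $\kappa(p)$ its \emph{mass}.

\begin{proof}
We argue by induction on $d$, for all $n$ at once. The case $d=0$ is trivial. We suppress $a$ from the notation; every construction is definable in $a$ and every constant is independent of $a$.

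We may discard definable null sets, treat boundedly many open pieces of $\Omega$ separately, and replace $w$ by a comparable function. We may also pull back $F$ and $w\dd x$ by a definable $C^1$ diffeomorphism, since admissibility is preserved.

\step{Straightening the last coordinate.}
Write $x=(x',y)$ and apply Lemma~\ref{lem:anti} to $w$ on $\{w>0\}$. By cell decomposition, we may assume that $\Omega$ is an open cell over a base $U\subset\R^{d-1}$, and that $w\asymp\partial_yg$ for a definable $C^1$ function $g$ on $\Omega$. Let $g^-(x')<g^+(x')$ be the limits of $g$ at the ends of the fibre over $x'$. By Fubini's theorem they are finite for almost every $x'$. After subdividing $U$ we may assume that they are finite and $C^1$.

In the coordinate $t=(g-g^-)/(g^+-g^-)$, the cell becomes $U\times(0,1)$, and the measure becomes comparable to $(g^+-g^-)(x')\dd x'\dd t$. Decompose once more, so that on each cell $F$ is $C^2$ and all $\partial_tF_j$ and $\partial_t^2F_j$ have constant sign. Then rescale the $t$-interval of each cell affinely to $(0,1)$.

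We have reduced to the case where $\Omega=U\times(0,1)$, the weight $w=w(x')$ does not depend on $t$, and each $\partial_tF_j$ is of constant sign and monotone in $t$. Since $F$ is bounded, it follows that
\begin{equation}\label{eq:dt}
|\partial_tF(x',t)|\le\frac{C}{\min(t,1-t)} .
\end{equation}

\step{Moving to the middle of the fibre.}
Let $J=[1/3,2/3]$. For a non-negative $u\in C^1((0,1))$, average the inequality $u(t_1)\le u(t_2)+|\int_{t_1}^{t_2}|u'||$ over $t_1\in(0,1)$ and $t_2\in J$. This gives
\[
\int_0^1u\le3\int_Ju+3\int_0^1\min(t,1-t)|u'(t)|\dd t .
\]
By \eqref{eq:dt}, every admissible pair therefore satisfies
\begin{equation}\label{eq:middle}
\int_\Omega fw\le C\int_\Omega\gamma w+3\int_J\int_Uf(x',t)\,w(x')\dd x'\dd t .
\end{equation}

\step{One map for all slices.}
For $x'\in U$, the set of covectors $S(x')=\{D_{x'}F_j(x',t):t\in J,\ j\le n\}$ is compact. Among the bases of its linear span that consist of elements of $S(x')$, choose one spanning a parallelepiped of maximal volume. By Cramer's rule, every element of $S(x')$ has coordinates in $[-1,1]$ in this basis. Definable choice thus gives definable functions $t_1,\dots,t_{d-1}:U\to J$ such that
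\[
|D_{x'}F(x',t)\xi|\le C\sum_k|(D_{x'}F)(x',t_k(x'))\xi|\quad\text{for all }t\in J,\ \xi\in\R^{d-1}.
\]
After discarding a null set, we may assume that the $t_k$ are $C^1$. Define the bounded $C^1$ map
\[
G(x')=\big(F(x',t_k(x')),\,t_k(x')\big)_{k\le d-1}.
\]
By \eqref{eq:dt}, $\partial_tF$ is bounded on $U\times J$. The chain rule then yields
\begin{equation}\label{eq:slices}
|D_{x'}F(x',t)\xi|\le C|DG(x')\xi|\quad\text{for all }t\in J,\ \xi\in\R^{d-1}.
\end{equation}
Hence $(f(\cdot,t),C\gamma(\cdot,t))$ is $G$-admissible for every $t\in J$.

\step{Conclusion.}
The induction hypothesis for $(U,w,G)$ provides masses $\kappa(p)$ and maps $\widetilde\psi_p$. Keep the masses and put $\psi_p(y',y)=(\widetilde\psi_p(y'),(1+y)/3)$. Property (a) follows from \eqref{eq:dt} and \eqref{eq:slices}, and (b) is immediate. To obtain (c), apply the inductive inequality to $f(\cdot,t)$, integrate over $t\in J$ and use \eqref{eq:middle}.
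\end{proof}

Taking $F=0$, $f=1$ and $\gamma=0$, we find that
\begin{equation}\label{eq:mass}
\int w_a\dd x\asymp\max_{p\in\PP_a}\kappa(p),
\end{equation}
with $\max\emptyset=0$. So integrals of tame families are tame. In particular, tameness is preserved by marginalisation. Moreover,
\begin{equation}\label{eq:sphere}
\int_{\partial\B_\rho}\omega=d\,\rho^{d-1}\int_{0<|x|<1}\omega(\rho x/|x|)\dd x
\end{equation}
for any $\omega\ge0$, so $m$ and $W$ are tame when $\pi$ and $\sigma$ are tame, continuous and positive. Lemma~\ref{lem:anti} with $k=0$ then gives a definable $C^1$ function $\overline T$ such that, for large $\rho$,
\begin{equation}\label{eq:Tbar}
T\le\overline T\le CT\quad\text{and}\quad-\overline T{}'\asymp m .
\end{equation}
We write $N=\log(1/\overline T)$, so that $N'\asymp m/T$. By (O1), the order of $m/T$ can be read off that of $\log(1/T)$ using l'H\^opital's rule.

\section{Explosions}\label{sec:explosion}

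The diffusion $X$, killed at $\zeta$, is $\Pi$-symmetric and has a positive, continuous, symmetric transition density $q$. Its Dirichlet form is the closure of
\[
\EE(f)=\int\sigma^2|\nabla f|^2\dd\Pi,\qquad f\in C_c^1(\R^d).
\]
We use the classical capacity criterion \cite{FOT,Gri99}. Fix a closed ball. Then $X$ is recurrent, and hence non-explosive, if and only if $\inf\EE(f)=0$, where the infimum is over compactly supported Lipschitz (equivalently, $C^1$) functions equal to $1$ on that ball. Otherwise the expected total time spent in any ball is a bounded function of the starting point.

\begin{proof}[Proof of Theorem~\ref{thm:explosion}]
Suppose that $\int_1^\infty1/W=\infty$. Let $f$ be the radial function that decreases from $1$ at radius $1$ to $0$ at radius $R$, with derivative proportional to $1/W$. Then $\EE(f)=(\int_1^R1/W)^{-1}\to0$ as $R\to\infty$, so $X$ is non-explosive. From now on, suppose that $\int_1^\infty1/W<\infty$.

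\step{A family of curves to infinity.}
Apply Proposition~\ref{prop:cores} to the integrand in \eqref{eq:sphere}, with parameter $\rho\ge1$ and a definable $\omega\asymp\sigma^2\pi$. By \eqref{eq:mass}, we can definably choose cores $p(\rho)$ with $\kappa(p(\rho))\asymp W(\rho)$. For $y\in(0,1)^d$, put
\[
\Gamma_y(\rho)=\rho\,\psi_{p(\rho)}(y)/|\psi_{p(\rho)}(y)| .
\]
Property (b) gives
\begin{equation}\label{eq:curves}
W(\rho)\int_{(0,1)^d}g(\Gamma_y(\rho))\dd y\le C\int_{\partial\B_\rho}g\,\sigma^2\pi\quad\text{for all Borel }g\ge0 .
\end{equation}
Each $\Gamma_y$ is a definable curve with $|\Gamma_y(\rho)|=\rho$. By (O1), it is eventually $C^1$, and $\lim\Gamma_y'(\rho)=\lim\Gamma_y(\rho)/\rho$ is a unit vector. Hence there are $\rho_0\ge1$ and a definable set $Y\subset(0,1)^d$ of measure at least $1/2$ such that, for $y\in Y$, the curve $\Gamma_y$ is $C^1$ with speed at most $2$ on $[\rho_0,\infty)$.

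\step{Transience.}
Let $f\in C_c^1(\R^d)$ equal $1$ on $\bar\B_{\rho_0}$. For $y\in Y$, the Cauchy--Schwarz inequality gives
\[
1\le\Big(2\int_{\rho_0}^\infty|\nabla f(\Gamma_y(\rho))|\dd\rho\Big)^2\le4\int_{\rho_0}^\infty\frac{\mathrm{d}\rho}{W(\rho)}\int_{\rho_0}^\infty|\nabla f(\Gamma_y(\rho))|^2W(\rho)\dd\rho .
\]
Integrating over $Y$ and using \eqref{eq:curves}, we obtain $\EE(f)\ge c$. So $X$ is transient.

\step{Explosion.}
For any ball $B$, symmetry and the finiteness of $\Pi$ give
\[
\int_B\E_x[\zeta]\,\Pi(\mathrm{d}x)=\int_{\R^d}\E_x\Big[\int_0^\zeta\one_B(X_t)\dd t\Big]\Pi(\mathrm{d}x)<\infty .
\]
Thus $\P_y(\zeta=\infty)=0$ for almost every $y$. By the Markov property, $\P_x(\zeta=\infty)=\int q(1,x,y)\P_y(\zeta=\infty)\Pi(\mathrm{d}y)=0$ for every $x$.
\end{proof}

\section{Isoperimetry}\label{sec:iso}

Let $\Pi$ and $Q$ be as in Theorem~\ref{thm:iso}(1). By (O1), there is $v_1>0$ such that $Q$ is $C^2$ and $Q'<0$ on $(0,v_1)$. Put $\lambda(v)=v|Q'(v)|$. We apply Proposition~\ref{prop:cores} to a definable $w\asymp\pi$, with
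\[
\Lambda=\{(z,v):0<v<v_1,\ |z|\le Q(v)\},\qquad\Omega_{z,v}=\B(z,\lambda(v)),\qquad F_{z,v}(x)=\frac{x-z}{\lambda(v)} .
\]
Here $\B(z,\lambda)$ is the open ball with centre $z$ and radius $\lambda$. For a core $p$ over $(z,v)$, we write $z_p=z$, $v_p=v$, $\lambda_p=\lambda(v)$ and $B_p=\Omega_{z,v}$. By (b), there is a constant $C_0$ such that
\begin{equation}\label{eq:dom}
\kappa(p)\,\nu_p(A)\le C_0\,\Pi(A\cap B_p)\quad\text{for all cores $p$ and Borel sets $A$.}
\end{equation}
Let $f\in C^1(\R^d;[0,1])$. The pair $(f,\lambda(v)|\nabla f|)$ is admissible, so (c) gives
\begin{equation}\label{eq:local}
\int_{\Omega_{z,v}}f\dd\Pi\le C\lambda(v)\int_{\Omega_{z,v}}|\nabla f|\dd\Pi+C\sum_{p\in\PP_{z,v}}\kappa(p)\,\nu_p(f).
\end{equation}
By (a), we have $\|D\psi_p\|\le C\lambda_p$. The $L^1$ Poincar\'e inequality on the cube and \eqref{eq:dom} then give
\begin{equation}\label{eq:corePoincare}
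\kappa(p)\,\nu_p\big(|f-\nu_p(f)|\big)\le C\lambda_p\int_{B_p}|\nabla f|\dd\Pi .
\end{equation}

\subsection{Moving a light core}

Call a core $p$ \emph{light} if $\kappa(p)\le8C_0v_p$.

\begin{lemma}\label{lem:path}
For every $L\ge1$ there is $v_0>0$ with the following property. For each light core $p$ with $v_p<v_0$, there are cores $(p_t)_{t\in[0,1]}$ with $p_0=p$ and $\kappa(p_1)\ge e^{L/2}\kappa(p)$, such that
\begin{equation}\label{eq:path}
\kappa(p_t)\ge\kappa(p),\qquad\lambda_{p_t}\le2\lambda_p,\qquad|z_{p_t}-z_p|\le4L\lambda_p\qquad\text{for all }t\in[0,1],
\end{equation}
and $t\mapsto\nu_{p_t}(A)$ is continuous for every Borel set $A$.
\end{lemma}

\begin{proof}
By (O3), partition $\PP$ into finitely many definable pieces over which $(p,y)\mapsto\psi_p(y)$ is continuous. Let $\mathcal N(p)$ be the set of cores in the same piece as $p$ that satisfy the three inequalities in \eqref{eq:path} in place of $p_t$. Call $p$ \emph{good} if the connected component of $p$ in $\mathcal N(p)$ contains a core of mass at least $e^{L/2}\kappa(p)$. By (O2), the set of good cores is definable.

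A good core is joined to such a heavier core by a continuous path $(p_t)$ in $\mathcal N(p)$. The measures $\nu_{p_t}$ are weakly continuous in $t$, and by \eqref{eq:dom} their densities with respect to $\Pi$ are bounded by $C_0/\kappa(p)$. Since bounded continuous functions are dense in $L^1(\Pi)$, the map $t\mapsto\nu_{p_t}(A)$ is continuous for every Borel set $A$. It therefore suffices to show that every light core with small $v_p$ is good.

Suppose not. By o-minimality and definable choice, there is a definable curve $p(\theta)$ of light cores that are not good, defined for all large $\theta$, with $v_{p(\theta)}=e^{-\theta}$. For large $\theta$ it is continuous and stays in one piece. Put
\[
b(\theta)=-\log\kappa(p(\theta)),\qquad z(\theta)=z_{p(\theta)},\qquad R(\theta)=Q(e^{-\theta}),
\]
so that $R'(\theta)=\lambda_{p(\theta)}$ and $R(\theta)\to\infty$. We apply (O1) three times.
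\begin{itemize}
\item Lightness gives $b(\theta)\ge\theta-\log(8C_0)$, and hence $\lim b'\ge1$.
\item Since $|z|\le R$, we have $\lim|z'|/R'=\lim|z|/R\le1$.
\item We have $\lim R''/R'\ge0$, since otherwise $R'$ would decay exponentially and $R$ would be bounded.
\end{itemize}
Consequently, if $\theta$ is large, then $b'\ge1/2$, $R'\le2R'(\theta)$ and $|z'|\le4R'(\theta)$ on $[\theta-L,\theta]$. The path $t\mapsto p(\theta-tL)$ thus lies in $\mathcal N(p(\theta))$ and ends at a core of mass at least $e^{L/2}\kappa(p(\theta))$. So $p(\theta)$ is good, a contradiction.
\end{proof}

\subsection{Proof of the isoperimetric inequality}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $L\ge1$, to be fixed below. The constants $C$ in the proof of part (1) do not depend on $L$. Take $v$ so small that Lemma~\ref{lem:path} applies and $T(Q(v))\le v$, and write $\lambda=\lambda(v)$. Let $A$ be a Borel set with $\Pi(A)=4v$ and finite perimeter.

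Choose $f_j\to\one_A$ as in the definition of the perimeter, with $\int|\nabla f_j|\dd\Pi\to\Per_\Pi(A)$. Along a subsequence, the measures $|\nabla f_j|\,\Pi$ converge vaguely to a measure $\beta$. Then $\beta(\R^d)\le\Per_\Pi(A)$, and $\limsup_j\int_K|\nabla f_j|\dd\Pi\le\beta(K)$ for compact $K$. By \eqref{eq:dom}, $f_j\to\one_A$ in $L^1(\nu_p)$ for every core $p$. Hence \eqref{eq:corePoincare} gives
\begin{equation}\label{eq:coreiso}
\kappa(p)\,\nu_p(A)\big(1-\nu_p(A)\big)\le C\lambda_p\,\beta(\bar B_p)\quad\text{for every }p\in\PP .
\end{equation}

\step{A single core.}
Fix $z$ with $|z|\le Q(v)$, and let $B_z^*$ be the closed ball with centre $z$ and radius $6L\lambda$. We claim that every $p\in\PP_{z,v}$ satisfies
\begin{equation}\label{eq:claim}
\kappa(p)\,\nu_p(A)\le C\lambda\,\beta(B_z^*)+Ce^{-L/2}\,\Pi(A\cap B_z^*).
\end{equation}
If $\nu_p(A)\le1/2$, this follows from \eqref{eq:coreiso}. Otherwise \eqref{eq:dom} gives $\kappa(p)\le2C_0\Pi(A)=8C_0v$, so $p$ is light. Take the path from Lemma~\ref{lem:path}, and note that $\bar B_{p_t}\subset B_z^*$ for all $t$. If $\nu_{p_1}(A)\ge1/2$, then
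\[
\kappa(p)\le e^{-L/2}\kappa(p_1)\le2C_0e^{-L/2}\,\Pi(A\cap B_z^*).
\]
If $\nu_{p_1}(A)<1/2$, then $\nu_{p_t}(A)=1/2$ for some $t$, and \eqref{eq:coreiso} gives $\kappa(p)\le\kappa(p_t)\le C\lambda\beta(B_z^*)$. This proves \eqref{eq:claim}.

\step{Summation.}
Pass to the limit in \eqref{eq:local} and use \eqref{eq:claim}. As the number of cores over $(z,v)$ is bounded, we get
\[
\Pi(A\cap\B(z,\lambda))\le C\lambda\,\beta(B_z^*)+Ce^{-L/2}\,\Pi(A\cap B_z^*).
\]
Sum this over a maximal $\lambda$-separated set of points $z\in\bar\B_{Q(v)}$. The balls $\B(z,\lambda)$ cover $\bar\B_{Q(v)}$, and no point lies in more than $(13L)^d$ of the balls $B_z^*$. Since $T(Q(v))\le v$,
\[
3v\le\Pi(A\cap\bar\B_{Q(v)})\le CL^d\lambda\Per_\Pi(A)+CL^de^{-L/2}v .
\]
Fix $L$ so that the last term is at most $v$. Then $\Per_\Pi(A)\ge cv/\lambda=c/|Q'(v)|$, which proves (1).

\step{Complements of balls.}
Radial test functions give $I_\Pi(T(\rho))\le m(\rho)$. For the converse, take $Q=\overline T{}^{-1}$ near zero, with $\overline T$ as in \eqref{eq:Tbar}. The moment assumption implies that $R(\theta)=Q(e^{-\theta})$ grows at most exponentially. So $R''/R'$ has a finite limit, and $R'(\theta+a)\asymp R'(\theta)$ for large $\theta$ and bounded $a$. By (1),
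\[
I_\Pi(T(\rho))\gtrsim|Q'(T(\rho)/4)|^{-1}\asymp|Q'(\overline T(\rho))|^{-1}\asymp m(\rho).\qedhere
\]
\end{proof}

\section{Ergodicity}\label{sec:erg}

In this section $X$ is non-explosive, with semigroup $P_t$ and invariant measure $\Pi$. For bounded $f$ and $t>0$, the function $P_tf$ is $C^1$ and $\frac{\mathrm{d}}{\mathrm{d}t}\Pi((P_tf)^2)=-2\EE(P_tf)$. Let $\Pi_x=\Pi(\,\cdot\mid\B(x,1))$. The local parabolic Harnack inequality \cite{AS} gives
\begin{equation}\label{eq:harnack}
P_tf(x)\le C_x\,\Pi_x(P_{t+1}f)\quad\text{for all bounded }f\ge0\text{ and }t\ge1 .
\end{equation}
In particular, $q(1,x,\cdot)$ is bounded. By symmetry, $P_{1+2t}f(x)-\Pi(f)$ is the covariance of $P_tq(1,x,\cdot)$ and $P_tf$ under $\Pi$. Therefore
\begin{equation}\label{eq:TVvar}
\Delta_x(1+2t)\le C_x\sup_{|f|\le1}\Var_\Pi(P_tf).
\end{equation}

\subsection{A spatial transformation}\label{sec:transform}

Assume for now that $\Phi(\infty)=\infty$ and $\sigma\gtrsim s(|\cdot|)$. By (O1), $s$ is comparable to a non-decreasing function. By Lemma~\ref{lem:anti}, we may replace $\Phi$ by a comparable definable $C^1$ function that is linear near zero and satisfies $\Phi'\asymp1/s$. This changes $\tau$ only by a bounded factor.

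The map $\Psi(x)=\Phi(|x|)x/|x|$ is a definable $C^1$ diffeomorphism of $\R^d$. Its singular values $\Phi'(|x|)$ and $\Phi(|x|)/|x|$ are both $\gtrsim1/s(|x|)$. Hence the image $\mu$ of $\Pi$ under $\Psi$ has a tame, continuous, positive density, and
\begin{equation}\label{eq:grad}
|\nabla(f\circ\Psi^{-1})|\circ\Psi\le C\sigma|\nabla f| .
\end{equation}
For large $u$, define
\[
G(u)=T(\Phi^{-1}(u)),\qquad\overline G(u)=\overline T(\Phi^{-1}(u)),\qquad\eta=-\overline G{}'/\overline G .
\]
Then $\eta$ is definable. For $u=\Phi(\rho)$, we have $\eta(u)\asymp h(\rho)$ and $u/\eta(u)\asymp\tau(\rho)$.

Fix a large $u_0$, so that $4\overline G(u_0)\le1/2$ and $\eta$ is continuous and monotone on $[u_0,\infty)$. We then have
\begin{equation}\label{eq:profile}
I_\mu(4\overline G(u))\ge c\,\eta(u)\overline G(u)\quad\text{for }u\ge u_0,\qquad I_\mu\ge c\quad\text{on }[4\overline G(u_0),1/2].
\end{equation}
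The first bound is Theorem~\ref{thm:iso}(1) with $Q=\overline G{}^{-1}$. The second follows from the $L^1$ Poincar\'e inequality on a ball whose complement has $\mu$-measure at most $\overline G(u_0)$.

\begin{lemma}\label{lem:cheeger}
Let $f\in C^1(\R^d)$ be bounded, and let $g=(f-b)_+$ for some $b\in\R$. Suppose that $\Pi(g>0)\le v_2$, and that $I_\mu(v)\ge Jv$ for all $v\in(v_1,v_2]$, where $J>0$ and $v_1\ge0$. Then
\[
\Pi(g^2)\le2v_1\|g\|_\infty^2+CJ^{-2}\EE(f).
\]
\end{lemma}

\begin{proof}
The function $g^2$ is $C^1$. In the identity $\Pi(g^2)=\int_0^{\|g\|_\infty^2}\Pi(g^2>a)\dd a$, split the levels $a$ according to whether $\Pi(g^2>a)\le v_1$. The coarea inequality and \eqref{eq:grad} give
\[
\Pi(g^2)\le v_1\|g\|_\infty^2+CJ^{-1}\int g\,\sigma|\nabla f|\dd\Pi\le v_1\|g\|_\infty^2+\tfrac12\Pi(g^2)+CJ^{-2}\EE(f).\qedhere
\]
\end{proof}

Apply the lemma to $f$ and $-f$, centred at a median of $f$. If $I_\mu(v)\ge Jv$ on $(v_1,1/2]$, we obtain
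\begin{equation}\label{eq:wpi}
\Var_\Pi(f)\le16v_1\|f\|_\infty^2+CJ^{-2}\EE(f).
\end{equation}

The lower bounds rest on the following estimate for the tail of the norm of $X_t$.

\begin{lemma}\label{lem:tail}
Suppose in addition that $\sigma\lesssim s(|\cdot|)$. For every $x$ there are $c,C,u_x>0$ such that
\[
\P_x\big(\Phi(|X_t|)>u\big)\le C\,G(u/2)\,e^{-cu^2/t}\quad\text{for all }t\ge1\text{ and }u\ge u_x .
\]
\end{lemma}

\begin{proof}
Write $\phi(y)=\Phi(|y|)$, so that $\sigma|\nabla\phi|\le b$ for some constant $b$. Let $g_t$ be the density of $\Pi_xP_t$ with respect to $\Pi$. It is bounded by $K=1/\Pi(\B(x,1))$. For $\theta>0$, put
\[
\chi=\exp\big(\theta\min\{(\phi-u/2)_+,u/2\}\big)-1\quad\text{and}\quad H(t)=\Pi(\chi^2g_t^2).
\]
For large $u$ we have $H(0)=0$. Since $\chi$ and $\sigma|\nabla\chi|$ are bounded, $\chi^2g_t$ lies in the domain of $\EE$, and
\[
H'(t)=-2\EE(g_t,\chi^2g_t)\le2\int g_t^2\sigma^2|\nabla\chi|^2\dd\Pi\le4b^2\theta^2\big(H(t)+K^2G(u/2)\big).
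\]
Thus $H(t)\le K^2G(u/2)e^{4b^2\theta^2t}$. Take $\theta=u/(8b^2t)$. If $\theta u\ge2$, then $\chi\ge e^{\theta u/2}/2$ on $\{\phi>u\}$, and the Cauchy--Schwarz inequality gives
\[
\int_{\phi>u}g_t\dd\Pi\le2K\,G(u/2)\,e^{-u^2/(32b^2t)} .
\]
If $\theta u<2$, the same bound follows from $g_t\le K$. Now apply \eqref{eq:harnack}.
\end{proof}

\subsection{Proof of ergodicity}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
By \eqref{eq:Tbar}, $h$ is comparable to a definable function for large $\rho$. The dichotomy thus follows from (O1).

\step{Uniform ergodicity.}
We begin with (3), and first reduce to the case $\Phi(\infty)=\infty$. Define a continuous definable function $\tilde s\le s$ by $1/\tilde s=1/s+\min(1,N'/N)$ for large $\rho$. It is bounded away from zero, and $\int^\infty1/\tilde s=\infty$ because $N\to\infty$. Since $T/m\asymp1/N'$,
\[
\int^\infty\frac{T}{\tilde s^2m}\lesssim\int^\infty\frac{T}{s^2m}+\int^\infty\frac{N'}{N^2}<\infty .
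\]
We may therefore replace $s$ by $\tilde s$ and use Section~\ref{sec:transform}. The hypothesis becomes $\int_{u_0}^\infty\mathrm{d}u/\eta(u)<\infty$, so $\eta$ is increasing. By \eqref{eq:profile} and \eqref{eq:wpi} with $v_1=0$, a Poincar\'e inequality holds.

Fix $x$, and let $f_t=q(1+t,x,\cdot)$ and $V(t)=\Pi(f_t^2)$. While $V(t)>V_0:=1/\overline G(u_0)$, define $U(t)>u_0$ by $V=1/\overline G(U)$. As $\Pi(f_t)=1$, the function $g=(f_t-V/4)_+$ satisfies
\[
\Pi(g>0)\le4/V=4\overline G(U)\quad\text{and}\quad\Pi(g^2)\ge\Pi(f_t^2-Vf_t/2)=V/2 .
\]
Lemma~\ref{lem:cheeger}, with $v_1=0$ and $J=c\eta(U)$, gives $V'\le-c\eta(U)^2V$. Since $V'=\eta(U)U'V$, this reads $U'\le-c\eta(U)$. Hence $V(t)\le V_0$ for all $t\ge c^{-1}\int_{u_0}^\infty\mathrm{d}u/\eta(u)$, and this time does not depend on $x$.

The Poincar\'e inequality now gives $\sup_x\|q(t,x,\cdot)-1\|_{L^2(\Pi)}\le Ce^{-ct}$ for large $t$. The bound \eqref{eq:uniform} follows from
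\[
q(2t,x,y)-1=\int\big(q(t,x,z)-1\big)\big(q(t,y,z)-1\big)\,\Pi(\mathrm{d}z).
\]

\step{The case $\Phi(\infty)<\infty$.}
From now on $\sigma\asymp s(|\cdot|)$, so that $W\asymp s^2m$. Suppose that $1/s$ is integrable. The tame function $sm$ is eventually comparable to a monotone function. The latter must decrease to zero, since otherwise $1/W\lesssim1/s$ and $X$ would explode. Therefore
\[
T(\rho)=\int_\rho^\infty\frac{sm}{s}\lesssim s(\rho)m(\rho)\int_\rho^\infty\frac1s .
\]
So $h\to\infty$, and $T/(s^2m)=1/(sh)$ is integrable. Part (3) applies and gives exponential ergodicity, while neither $h\to0$ nor $h/\Phi\to0$ holds. In proving (1) and (2) we may thus assume that $\Phi(\infty)=\infty$.

\step{Upper bound in (1).}
Here $\eta$ decreases to zero. By \eqref{eq:profile} and \eqref{eq:wpi}, for $|f|\le1$ and $u\ge u_0$,
\[
\Var_\Pi(P_tf)\le C_1\overline G(u)+C\eta(u)^{-2}\EE(P_tf).
\]
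We may take $C_1$ so large that $2C_1\overline G(u_0)\ge1$. Let $V(t)=\Var_\Pi(P_tf)$. While $V(t)>0$, define $U(t)\ge u_0$ by $V=2C_1\overline G(U)$. Choosing $u=U(t)$ gives $V'\le-c\eta(U)^2V$, that is, $U'\ge c\eta(U)$.

As $\eta$ is decreasing, $U$ reaches any level $u$ by time $u/(c\eta(u))$. From then on $V\le2C_1\overline G(u)$. Together with \eqref{eq:TVvar}, this proves the upper bound.

\step{Lower bound in (1).}
By (O1), $u\eta(u)$ is eventually monotone. Suppose first that its limit is positive, possibly infinite. For large $u$ and $a\in[u/2,u]$ we then have $a\eta(a)\le2u\eta(u)$, so $G(u/2)\le CG(u)e^{2u\eta(u)}$. At time $t=\delta u/\eta(u)$, Lemma~\ref{lem:tail} gives
\[
\P_x\big(\Phi(|X_t|)>u\big)\le CG(u)\,e^{(2-c/\delta)u\eta(u)}\le G(u)/2,
\]
provided that $\delta>0$ is a small constant and $u$ is large. Hence $\Delta_x(t)\ge G(u)$.

Suppose next that $u\eta(u)$ decreases to zero. Put $t=u/\eta(u)$ and $\hat u=\sqrt{t/\delta}=u/\sqrt{\delta u\eta(u)}$. For large $u$ we have $\hat u\ge2u$, and
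\[
\log\big(\overline G(u)/\overline G(\hat u)\big)\le u\eta(u)\log(\hat u/u)\to0\quad\text{as }u\to\infty .
\]
So $G(\hat u/2)\le G(u)\le CG(\hat u)$ for large $u$, with $C$ independent of $\delta$. For a small constant $\delta$, Lemma~\ref{lem:tail} gives $\P_x(\Phi(|X_t|)>\hat u)\le Ce^{-c/\delta}G(\hat u)\le G(\hat u)/2$. Hence $\Delta_x(t)\ge G(\hat u)\ge cG(u)$.

Since $\Delta_x$ is non-increasing, the lower bound follows in both cases. Moreover, $\eta\to0$ implies $\log(1/G(u))=o(u)=o(u/\eta(u))$, which rules out exponential ergodicity.

\step{Proof of (2).}
Now $\eta$ is bounded away from zero. So \eqref{eq:wpi} with $v_1=0$ is a Poincar\'e inequality, and \eqref{eq:TVvar} gives exponential ergodicity.

Suppose also that $h/\Phi\to0$. Then $\eta(u)=o(u)$, and so $G(u)=e^{-o(u^2)}$. Fix $t,u_1>0$ and let $B=\{y:\Phi(|y|)<u_1\}$. Since $\sigma|\nabla\Phi(|\cdot|)|$ is bounded, the Davies--Gaffney inequality \cite{Dav} gives, for $u>u_1$,
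\[
\int_{\Phi(|x|)>u}\P_x(X_t\in B)\,\Pi(\mathrm{d}x)\le e^{-c(u-u_1)^2/t}.
\]
Dividing by $G(u)$ and letting $u\to\infty$ shows that $\inf_x\P_x(X_t\in B)=0$. Thus $\sup_x\Delta_x(t)\ge2\Pi(B)$. It remains to let $u_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
By l'H\^opital's rule, $\rho N'(\rho)\to r$. So $\overline T$ is regularly varying with index $-r$, and $m\asymp T/\rho$. It follows that
\[
h\asymp\rho^\alpha,\qquad W\asymp\rho^{1+2\alpha}T,\qquad T/(s^2m)\asymp\rho^{-1-2\alpha},
\]
and that $\tau\asymp\rho^{2|\alpha|}$ if $\alpha<0$. Theorems~\ref{thm:explosion} and~\ref{thm:rates} now give all the assertions except the last.

Let $\alpha<0$. The function $q(t,x,\cdot)$ is bounded uniformly in $t\ge1$, so
\[
\|\P_x(X_t\in\cdot)-\Pi\|_{f_p}\lesssim R^p\Delta_x(t)+\int_{|y|>R}|y|^p\,\Pi(\mathrm{d}y)\lesssim R^pT(R).
\]
The transport cost is at most a constant times the $f_p$-variation \cite[Prop.~5.1]{MX}. Conversely, Lemma~\ref{lem:tail} and regular variation give a constant $K$ such that $\P_x(|X_t|>KR)\le T(2KR)/2$ for large $t$. Every coupling must then move mass at least $T(2KR)/2$ through a distance at least $KR$. Its cost is therefore $\gtrsim R^pT(R)$.
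\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
In (1), $s\asymp\rho\log\rho$ for large $\rho$. Since $(\int_1^R1/s)^2\le\int_1^Rm\int_1^R1/(s^2m)$ and the left side is unbounded, $X$ is non-explosive. The moment assumption gives $\lim\rho N'=\lim N/\log\rho>0$. Hence $T/(s^2m)\lesssim1/(\rho\log^2\rho)$, and Theorem~\ref{thm:rates}(3) applies.

In (2), take $s(\rho)=\jb{\rho}^{\ell L}$. As $N$ is unbounded, (O1) gives $N'\ge\rho^{-1-\varepsilon}$ eventually, for every $\varepsilon>0$. So $T/(s^2m)\lesssim\rho^{1+\varepsilon-2\ell L}$, which is integrable for small $\varepsilon$.
\end{proof}

\appendix

\section{Proofs of auxiliary results}\label{app}

\subsection{Definable approximate antiderivatives}\label{app:anti}

Let $\R_{\mathrm{an}}$ denote the structure $\R_{\mathrm{an},\exp}$ without the exponential. For elements of an ordered field containing $\R$, write $g\preceq h$ if $|g|\le C|h|$ for some real $C$. Write $g\prec h$ if $|g|\le\varepsilon|h|$ for every real $\varepsilon>0$, and $g\asymp h$ if $g\preceq h\preceq g$. The \emph{value group} of such a field $K$ is $K^\times/{\asymp}$. We use two known results.
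\begin{enumerate}
\item[(M1)] Every definable function is piecewise a composition of $\exp$, $\log$ and $\R_{\mathrm{an}}$-definable functions \cite[Cor.~4.7]{DMM}.
\item[(M2)] Let $M\subset K$ be elementary extensions of $\R_{\mathrm{an}}$, where $K$ is the $\R_{\mathrm{an}}$-definable closure of $M$ and $n$ further elements. Then the quotient of the value group of $K$ by that of $M$ has rational rank at most $n$ (\cite[Sec.~3]{DMM}, \cite[Sec.~5]{vdD97}).
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
For a definable $g$ and a constant $C$, consider the definable subset of $E$ on which $\partial_yg$ exists and lies in $[f/C,Cf]$. We must show that finitely many of these sets cover $E$. By the compactness theorem, it suffices to show that each point $(a,y)$ of $E$, in any elementary extension of $\R_{\mathrm{an},\exp}$, belongs to one of them.

Let $M$ and $H$ be the definable closures of $a$ and of $(a,y)$. If $y\in M$, then $y=y_0(a)$ for a definable function $y_0$, and $g(a,y)=f(a,y_0(a))\,y$ works. So suppose that $y\notin M$.

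By o-minimality, every $M$-definable set containing $y$ contains an open interval around $y$ with endpoints in $M\cup\{\pm\infty\}$. Hence $g(a,y)\mapsto\partial_yg(a,y)$ is a well-defined derivation of $H$, whose field of constants is $M$. We denote it by a prime and write $h^\dagger=h'/h$. Regarding $f=f(a,y)$ as an element of $H$, we need $g\in H$ with $g'\asymp f$; the sign can then be adjusted. Call $h\in H^\times$ \emph{essential} if it is not $\asymp$ to an element of $M$.

\step{Bounded elements have small derivatives.}
We claim that
\begin{equation}\label{eq:small}
w\preceq1\ \text{ and }\ h\text{ essential}\quad\Longrightarrow\quad w'\prec h^\dagger .
\end{equation}
Otherwise there are reals $C,\varepsilon>0$ with $|w|\le C$ and $|w'|>\varepsilon|h^\dagger|$. Viewed as inequalities between $M$-definable functions, these hold on an interval as above, on which $w$ and $h$ are $C^1$ and $h\ne0$. Pick $y_0\in M$ in this interval. Cauchy's mean value theorem gives $\big|\log|h(y)|-\log|h(y_0)|\big|\le2C/\varepsilon$. Thus $h\asymp h(y_0)\in M$, a contradiction.

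\step{A differential field of finite rank.}
By (M1), there is a chain $M=K_0\subset\dots\subset K_n=K$ in $H$ with $f\in K$, of the following form. Each $K_j$ is the $\R_{\mathrm{an}}$-definable closure of $K_{j-1}$ and an element $t_j\notin K_{j-1}$. Here $t_1=y$, and for $j\ge2$ the element $t_j$ is the exponential or the logarithm of an element of $K_{j-1}$.

The $t_j$ are independent over $M$ in $\R_{\mathrm{an}}$. So every function that is $\R_{\mathrm{an}}$-definable over $M$ is $C^1$ near $(t_1,\dots,t_j)$. The chain rule and induction on $j$ show that each $K_j$ is closed under the derivation.

Let $h_0,\dots,h_n\in K$ be essential. By (M2), there are integers $k_i$, not all zero, such that $\prod_ih_i^{k_i}=cw$ with $c\in M^\times$ and $w\asymp1$. By \eqref{eq:small},
\[
\sum_ik_ih_i^\dagger=w'/w\prec h_j^\dagger\quad\text{for every }j .
\]
This is impossible if the $h_i^\dagger$ lie in distinct $\asymp$-classes, since the sum would then be $\asymp$ to its largest non-zero term. So the logarithmic derivatives of essential elements of $K$ lie in at most $n$ classes.

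\step{Integration.}
If $f\asymp c$ for some $c\in M$, take $g=cy$. Otherwise $K$ has essential elements. Choose one, $h$, for which the class of $h^\dagger$ is minimal, and put $u=f/h^\dagger\in K$. If $u\asymp c$ for some $c\in M$, take $g=c\log|h|$.

In the remaining case $u$ is essential, so $w=h^\dagger/u^\dagger\preceq1$ by minimality. Take $g=uw$. By \eqref{eq:small},
\[
g'=uh^\dagger+uw'=f\,(1+w'/h^\dagger)\asymp f .\qedhere
\]
\end{proof}

\subsection{Failure of tempering by a power of the density}\label{app:example}

We verify Remark~\ref{rem:fail}. Put $\ell_0=3/(2(d+1))\le1/4$. On the part of $\partial\B_\rho$ where $|x'|\ge\rho/2$, we have $\pi\asymp\rho^{-d-1}$. Hence $W(\rho)\gtrsim\rho^{2\ell(d+1)-2}$, and by Theorem~\ref{thm:explosion} the diffusion explodes if $\ell>\ell_0$.

Let $\ell\le\ell_0$. Take a non-zero smooth function $\chi_1$ supported in $[1,2]$, and a smooth function $\chi_2$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $R$, put
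\[
f(x)=\chi_1(x_1/R)\,\chi_2(|x'|/\log R).
\]
Then $\Var_\Pi(f)\gtrsim R^{-1}$, and the support of $f$ has volume $\lesssim R\log^{d-1}R$. On this support we have $\pi^{1-2\ell}\lesssim R^{-1}$ and $|\partial_1f|\lesssim R^{-1}$. Where $\nabla_{x'}f\ne0$, we have $|x'|\ge\log R$, so $\pi\lesssim R^{-d-1}$ and $\pi^{1-2\ell}\lesssim R^{2-d}\le R^{-3}$. Therefore $\EE(f)\lesssim R^{-2}\log^{d-1}R=o(\Var_\Pi(f))$, and there is no spectral gap.

\begin{thebibliography}{CGGR10}

\bibitem[AS67]{AS} D.~G. Aronson and J.~Serrin, \emph{Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal. \textbf{25} (1967), 81--122.

\bibitem[Bob99]{Bob} S.~G. Bobkov, \emph{Isoperimetric and analytic inequalities for log-concave probability measures}, Ann. Probab. \textbf{27} (1999), 1903--1921.

\bibitem[BL09]{BL} S.~G. Bobkov and M.~Ledoux, \emph{Weighted Poincar\'e-type inequalities for Cauchy and other convex measures}, Ann. Probab. \textbf{37} (2009), 403--427.

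\bibitem[BM26]{BM} M.~Bre\v{s}ar and A.~Mijatovi\'c, \emph{Subexponential lower bounds for $f$-ergodic Markov processes}, Probab. Theory Related Fields (2026).

\bibitem[CGGR10]{CGGR} P.~Cattiaux, N.~Gozlan, A.~Guillin and C.~Roberto, \emph{Functional inequalities for heavy tailed distributions and application to isoperimetry}, Electron. J. Probab. \textbf{15} (2010), 346--385.

\bibitem[CM11]{CM} R.~Cluckers and D.~J. Miller, \emph{Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. \textbf{156} (2011), 311--348.

\bibitem[Dav92]{Dav} E.~B. Davies, \emph{Heat kernel bounds, conservation of probability and the Feller property}, J. Anal. Math. \textbf{58} (1992), 99--119.

\bibitem[DFG09]{DFG} R.~Douc, G.~Fort and A.~Guillin, \emph{Subgeometric rates of convergence of $f$-ergodic strong Markov processes}, Stochastic Process. Appl. \textbf{119} (2009), 897--923.

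\bibitem[vdD97]{vdD97} L.~van den Dries, \emph{$T$-convexity and tame extensions II}, J. Symbolic Logic \textbf{62} (1997), 14--34.

\bibitem[vdD98]{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[DMM94]{DMM} L.~van den Dries, A.~Macintyre and D.~Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. \textbf{140} (1994), 183--205.

\bibitem[FR05]{FR} G.~Fort and G.~O. Roberts, \emph{Subgeometric ergodicity of strong Markov processes}, Ann. Appl. Probab. \textbf{15} (2005), 1565--1589.

\bibitem[FOT11]{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem[Gri94]{Gri94} A.~Grigor'yan, \emph{Heat kernel upper bounds on a complete non-compact manifold}, Rev. Mat. Iberoamericana \textbf{10} (1994), 395--452.

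\bibitem[Gri99]{Gri99} A.~Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem[Gro87]{Gro} M.~Gromov, \emph{Entropy, homology and semialgebraic geometry}, Ast\'erisque \textbf{145--146} (1987), 225--240.

\bibitem[Ich78]{Ich} K.~Ichihara, \emph{Some global properties of symmetric diffusion processes}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 441--486.

\bibitem[Kur98]{Kur} K.~Kurdyka, \emph{On gradients of functions definable in o-minimal structures}, Ann. Inst. Fourier \textbf{48} (1998), 769--783.

\bibitem[MX26]{MX} A.~Mijatovi\'c and H.~Xie, \emph{Tempered Langevin diffusions with polynomial-tailed targets: explosions, moment thresholds and ergodicity}, arXiv:2610.30024 (2026).

\bibitem[Mil10]{Mil} E.~Milman, \emph{Isoperimetric and concentration inequalities: equivalence under curvature lower bound}, Duke Math. J. \textbf{154} (2010), 207--239.

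\bibitem[RW01]{RW} M.~R\"ockner and F.-Y. Wang, \emph{Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups}, J. Funct. Anal. \textbf{185} (2001), 564--603.

\bibitem[Ros83]{Ros} M.~Rosenlicht, \emph{The rank of a Hardy field}, Trans. Amer. Math. Soc. \textbf{280} (1983), 659--671.

\bibitem[Spe95]{Spe} P.~Speissegger, \emph{Fiberwise properties of definable sets and functions in o-minimal structures}, Manuscripta Math. \textbf{86} (1995), 283--291.

\bibitem[VV20]{VV} A.~Valette and G.~Valette, \emph{Poincar\'e inequality on subanalytic sets}, arXiv:2010.11529 (2020).

\bibitem[Val26]{Val} G.~Valette, \emph{Sobolev embedding theorem and subanalytic measures}, arXiv:2604.22941 (2026).

\bibitem[Ver97]{Ver} A.~Yu. Veretennikov, \emph{On polynomial mixing bounds for stochastic differential equations}, Stochastic Process. Appl. \textbf{70} (1997), 115--127.

\bibitem[Wan97]{Wang} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields \textbf{109} (1997), 417--424.

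\end{thebibliography}

\end{document}
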